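\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}

\title[Birational Berenstein--Kirillov groups]{Birational Berenstein--Kirillov groups: relations, invariants and linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a complete presentation of the group generated by the birational Bender--Knuth involutions on four letters, the first case in which this group is infinite. The group is $((\ZZ^3\rtimes\ZZ/2)*\ZZ/2)\rtimes\fS_4$. Our method is to linearize its action at the minimum of the superpotential. As an application, for every $n\ge4$ we prove that the shape, the unordered weight and the superpotential are the only measurable invariants of the action on positive Gelfand--Tsetlin patterns. We also show that all birational Berenstein--Kirillov groups, including the virtual symplectic ones, are linear over $\ZZ$.
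\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{cactus group} $J_n$ of Henriques and Kamnitzer \cite{HK} acts on semistandard tableaux with entries at most $n$ by partial Sch\"utzenberger involutions \cite{Hal}. Its image is the \emph{Berenstein--Kirillov group} $\BK_n$, generated by the Bender--Knuth involutions $t_1,\dots,t_{n-1}$ \cite{KB,CGP}. Azenhas, Tarighat Feller and Torres \cite{ATT} constructed a symplectic counterpart $\BK^{C_n}$ and related it to $\BK_{2n}$ by virtualization.

The basic problem about these groups is to find all of their relations. The lists in \cite{KB,CGP,ATT} consist of the cactus relations and the braid relations of the Weyl group. Completeness is raised as a question by Chmutov, Glick and Pylyavskyy \cite{CGP} for $\BK_n$, and in \cite{ATT} for $\BK^{C_n}$. Berenstein, Greenstein and Li \cite[Problem 1.7]{BGL} pose the analogous problem for modules over quantum groups. The recent paper \cite{FPR} concerns the action on rectangular shapes.

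The Bender--Knuth involutions have birational lifts \cite{Kir,NY}. As noted in \cite{CGP}, these generate another version of the group, which we call $G_n$. It surjects onto $\BK_n$, and its relations are the identities between Bender--Knuth involutions that hold before tropicalization. The group $G_3$ is finite. We know of no earlier presentation of either $G_n$ or $\BK_n$ for any $n\ge4$.

Our first result determines $G_4$. Put $q_3=t_1t_2t_1t_3t_2t_1$. Theorem \ref{thm:pres} says that
\begin{gather*}
t_1^2=t_2^2=t_3^2=(t_1t_3)^2=1,\qquad (t_1q_3)^4=1,\\
(t_1t_2)^6=1,\qquad (t_2q_3t_1q_3)^6=1
\end{gather*}
is a complete set of relations, and that
\[
G_4\cong\bigl((\ZZ^3\rtimes\ZZ/2)*\ZZ/2\bigr)\rtimes\fS_4 .
\]
The main point is completeness. The involutions preserve Givental's superpotential $f$ \cite{Giv}, which has a unique minimum among the positive patterns of given shape and weight. Differentiating there gives a family of representations in $O(3)$, each described by five angles. We show that these angles vary independently, and this leaves no room for a further relation. The final step is a standard general position argument for free products, as in \cite{Sha}. The group theory is prepared in Section \ref{sec:cactus}, and the proof is in Section \ref{sec:four}.

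In Section \ref{sec:inv} we use $G_4$ to find the invariants of $G_n$ for all $n\ge4$. By Theorem \ref{thm:erg}, every invariant measurable function on positive patterns depends only on the shape, the unordered weight and $f$. Thus almost every orbit is dense in the set that these quantities cut out. This is a continuous counterpart of the transitivity results of Liao and Rybnikov \cite{LR} for standard tableaux. The use of irrational rotations in the case $n=4$ follows Goldman's work on character varieties \cite{Gol}.

In Section \ref{sec:lin} we prove that every $G_n$ embeds in some $GL_N(\ZZ)$ (Theorem \ref{thm:lin}). So does the birational lift of the virtual symplectic group of \cite{ATT}. Here $G_n$ acts on the divisor classes of a Calabi--Yau level set of $f$. This is a familiar method for non-uniruled varieties \cite{Han}, and the toric model that we use comes from \cite{Bat,BCKS}.

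These theorems concern the birational groups. We do not decide whether $G_4\to\BK_4$ is injective, and we do not give a presentation for $n\ge5$; see Section \ref{sec:open}.

\section{Basics}\label{sec:basics}

A \emph{pattern} is an array $x=(x_{k,j})_{1\le j\le k\le n}$ of positive real numbers. Its \emph{shape} $\lambda$ is the row $k=n$. Its \emph{weight} $\mu$ is given by
\[
\mu_k=\prod_jx_{k,j}\Big/\prod_jx_{k-1,j},\qquad 1\le k\le n,
\]
so that $\prod\mu_k=\prod\lambda_k$. We write $\cP_n\supset\cP_\lambda\supset\cP_{\lambda,\mu}$ for the sets of all patterns, of those with shape $\lambda$, and of those with shape $\lambda$ and weight $\mu$. In the coordinates $\log x_{k,j}$ these are affine spaces, and $\dim\cP_{\lambda,\mu}=\binom{n-1}{2}$. The \emph{superpotential} is
\[
f=\sum_{k=2}^n\sum_{j=1}^{k-1}\Bigl(\frac{x_{k-1,j}}{x_{k,j}}+\frac{x_{k,j+1}}{x_{k-1,j}}\Bigr).
\]
For $k<n$, the terms of $f$ that involve $x_{k,j}$ add up to $A_{k,j}x_{k,j}+B_{k,j}/x_{k,j}$, where
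\[
A_{k,j}=\frac1{x_{k+1,j}}+\frac1{x_{k-1,j-1}},\qquad B_{k,j}=x_{k+1,j+1}+x_{k-1,j}.
\]
Summands that refer to entries outside the array are omitted.

\begin{definition}
For $1\le k<n$, the \emph{birational Bender--Knuth involution} $t_k$ replaces each $x_{k,j}$ by $B_{k,j}/(A_{k,j}x_{k,j})$ and fixes the other rows. The \emph{birational Berenstein--Kirillov group} $G_n$ is generated by $t_1,\dots,t_{n-1}$. We put $q_k=t_1(t_2t_1)\cdots(t_k\cdots t_1)$.
\end{definition}

The elements of $G_n$ are analytic diffeomorphisms of $\cP_n$. Since $\cP_n$ is Zariski dense in the complex torus, we may also regard them as birational maps. Replacing $(+,\times)$ by $(\max,+)$ gives the usual Bender--Knuth involutions on Gelfand--Tsetlin patterns \cite{KB}, and hence a surjection $G_n\to\BK_n$.

Let $\Omega=\bigwedge_{k<n,\,j}d\log x_{k,j}$. The next two lemmas are well known; compare \cite{OSZ,GP}.

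\begin{lemma}\label{lem:basic}
The map $t_k$ is an involution, and it commutes with $t_l$ when $|k-l|>1$. It preserves $\lambda$ and $f$, exchanges $\mu_k$ and $\mu_{k+1}$, and multiplies $\Omega$ by $(-1)^k$ on each $\cP_\lambda$.
\end{lemma}

\begin{proof}
The coefficients $A_{k,j}$ and $B_{k,j}$ involve only the rows $k\pm1$, and $t_k$ exchanges $A_{k,j}x_{k,j}$ with $B_{k,j}/x_{k,j}$. This gives everything except the statement about $\mu$. For $j<k$ we have $A_{k,j+1}=B_{k,j}/(x_{k+1,j+1}x_{k-1,j})$. Hence $\prod_jB_{k,j}/A_{k,j}$ is the product of all entries in the rows $k\pm1$, which gives that statement too.
\end{proof}

\begin{lemma}\label{lem:convex}
On $\cP_\lambda$ and on $\cP_{\lambda,\mu}$, the function $f$ is proper and has positive definite Hessian in the coordinates $\log x_{k,j}$. It therefore has a unique critical point, which is its minimum, and its other nonempty level sets are spheres.
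\end{lemma}

\begin{proof}
If $f\le r$, then $x_{k,j+1}/r\le x_{k-1,j}\le rx_{k,j}$. This bounds every entry above and below in terms of $\lambda$ and $r$. Moreover, $f$ is a sum of exponentials of affine functions, and these functions together with $\lambda$ determine the pattern.
\end{proof}

\section{A quotient of the cactus group on four letters}\label{sec:cactus}

Consider the following relations on three elements $t_1,t_2,t_3$:
\begin{align}
t_1^2=t_2^2=t_3^2=(t_1t_3)^2&=1,\label{R1}\\
(t_1q_3)^4&=1,\label{R2}\\
(t_1t_2)^6&=1,\label{R3}\\
(t_2q_3t_1q_3)^6&=1.\label{R4}
\end{align}
By \cite{CGP}, relations \eqref{R1} and \eqref{R2} present $J_4$. Relation \eqref{R3} is the braid relation. Put
\[
s_1=t_1,\qquad s_2=t_1t_2t_1t_2t_1,\qquad s_3=q_3t_1q_3,\qquad\tau=(t_1t_2)^3.
\]

\begin{lemma}\label{lem:group}
Suppose that \eqref{R1}--\eqref{R3} hold in some group.
\begin{enumerate}
\item The $s_i$ satisfy the Coxeter relations of $\fS_4$. We use the same letter for $w\in\fS_4$ and for its image, and put $\sigma=q_3w_0$, where $w_0$ is the longest element.
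\item We have $\tau^2=\sigma^2=1$. The element $\tau$ commutes with $s_1$ and $s_2$, and $\sigma$ commutes with every $s_i$. In particular, $\tau_l=w\tau w^{-1}$ depends only on $l=w(4)$.
\item The elements $s_1,s_2,s_3,\tau,\sigma$ generate the same group as $t_1,t_2,t_3$.
\item Relation \eqref{R4} holds if and only if $(\tau_i\tau_j\tau_k)^2=1$ for all distinct $i,j,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=t_1t_2$. Then $q_3=g(t_1t_3)g^{-1}$ and $s_2=gt_1g^{-1}$. So $q_3$ and $s_2$ are commuting involutions, and $q_3s_iq_3=s_{4-i}$ for all $i$. Since $s_1s_2=(t_2t_1)^2$, relation \eqref{R3} gives $(s_1s_2)^3=1$. Conjugating by $q_3$ gives $(s_3s_2)^3=1$. Finally, \eqref{R2} reads $(s_1s_3)^2=1$. This proves (1).

Conjugation by $q_3$ and conjugation by $w_0$ agree on the $s_i$, and both fix $w_0$. This gives the assertions about $\sigma$ in (2). Those about $\tau$ hold because $(t_1t_2)^3$ is central in the dihedral group of order $12$.

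Part (3) follows from $t_2=\tau s_2$, $q_3=\sigma w_0$ and $t_3=t_1t_2t_1q_3t_1t_2$.

For (4), let $\gamma=s_2s_3$, a $3$-cycle on $\{2,3,4\}$. Then
\[
(t_2s_3)^3=(\tau\gamma)^3=\tau_4\tau_{\gamma(4)}\tau_{\gamma^2(4)},
\]
and $\fS_4$ is transitive on ordered triples of distinct indices.
\end{proof}

Let
\[
D=\langle\tau_1,\dots,\tau_4\mid\tau_i^2=1,\ (\tau_i\tau_j\tau_k)^2=1\text{ for distinct }i,j,k\rangle .
\]
The three elements $\tau_i\tau_4$ with $i\le3$ are inverted by $\tau_4$. They commute, because $\tau_i\tau_4\tau_j=\tau_j\tau_4\tau_i$. Let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\ZZ^4$. It follows that sending $\tau_l$ to the map $y\mapsto\mathbf e_l-y$ identifies $D$ with the group of maps
\begin{equation}\label{eq:D}
y\mapsto\mathbf k+y\quad\Bigl(\sum k_l=0\Bigr),\qquad y\mapsto\mathbf k-y\quad\Bigl(\sum k_l=1\Bigr),\qquad\mathbf k\in\ZZ^4 .
\end{equation}
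Thus $D\cong\ZZ^3\rtimes\ZZ/2$.

\begin{definition}
Let $\Gamma=(D*\langle\sigma\mid\sigma^2=1\rangle)\rtimes\fS_4$, where $\fS_4$ permutes the $\tau_l$ and fixes $\sigma$.
\end{definition}

Lemma \ref{lem:group} has the following consequence.

\begin{proposition}\label{prop:onto}
The group $\Gamma$ surjects onto the group presented by \eqref{R1}--\eqref{R4}.
\end{proposition}

\section{The birational Berenstein--Kirillov group on four letters}\label{sec:four}

\subsection{Splitting the superpotential}
Let $n=4$. Write the rows of a pattern as $(\mu_1)$, $(d_1,d_2)$, $(\nu_1,\nu_2,\nu_3)$ and $\lambda$, and put $u=\nu_2$. Then $f=X+Y+Z+V+R$, where
\begin{gather*}
X=\frac{d_1}{\nu_1}+\frac{\nu_3}{d_2},\qquad Y=\frac{\mu_1+\nu_2}{d_1}+\frac{d_2}{\mu_1}+\frac{d_2}{\nu_2},\\
Z=\frac{\nu_1}{\lambda_1}+\frac{\lambda_4}{\nu_3},\qquad V=\frac{\lambda_2}{\nu_1}+\frac{\nu_3}{\lambda_3},\qquad R=\frac u{\lambda_2}+\frac{\lambda_3}u .
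\end{gather*}
Eliminating $d_2$, $\nu_3$ and $\lambda_4$ by means of the weight gives
\begin{gather*}
X=\frac{d_1(u+\mu_3)}{\nu_1u},\qquad Y=\frac{(u+\mu_1)(u+\mu_2)}{d_1u},\\
Z=\frac{\nu_1(\lambda_2\lambda_3+u\mu_4)}{\lambda_1\lambda_2\lambda_3},\qquad V=\frac{\lambda_2\lambda_3u+\mu_1\mu_2\mu_3}{\lambda_3\nu_1u}.
\end{gather*}
Hence $\delta=\log u$, $\xi=\log X$ and $\zeta=\log Z$ are global coordinates on $\cP_{\lambda,\mu}$. In these coordinates,
\begin{equation}\label{eq:f}
f=X+\frac{a(u)}{XZ}+Z+\frac{b(u)}Z+R,
\end{equation}
where
\begin{align*}
a(u)=XYZ&=\frac{(u+\mu_1)(u+\mu_2)(u+\mu_3)(\lambda_2\lambda_3+u\mu_4)}{\lambda_1\lambda_2\lambda_3u^2},\\
b(u)=VZ&=\frac{(\lambda_2\lambda_3u+\mu_1\mu_2\mu_3)(\lambda_2\lambda_3+u\mu_4)}{\lambda_1\lambda_2\lambda_3^2u}.
\end{align*}
All coefficients are positive, so $f$ has positive definite Hessian in $(\delta,\xi,\zeta)$ as well.

We orient the spaces $\cP_{\lambda,\mu}$ by $d\delta\wedge d\xi\wedge d\zeta$. Up to a constant sign, this form is the quotient of $\Omega$ by $d\log\mu_1\wedge d\log\mu_2\wedge d\log\mu_3$. By Lemma \ref{lem:basic}, each $g\in G_4$ multiplies it by a sign $\chi(g)$, where
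\[
\chi(t_1)=\chi(t_3)=1,\qquad\chi(t_2)=-1 .
\]
In particular, $\chi(s_i)=\chi(q_3)=1$ and $\chi(\tau)=-1$.

We split $f$ into three parts,
\[
F_1=Y+V,\qquad F_2=X+R,\qquad F_3=Z .
\]
Local invariants of this kind for the symmetric group go back to \cite{KB}.

\begin{lemma}\label{lem:F}
Each $s_i$ preserves $F_1,F_2,F_3$ and exchanges $\mu_i$ with $\mu_{i+1}$. The map $q_3$ reverses $\mu$, preserves $F_2$, and exchanges $F_1$ with $F_3$. The map $\tau$ preserves $\mu$, $u$ and $Z$, and exchanges $X$ with $Y$.
\end{lemma}

\begin{proof}
The formulas above show that $t_1$ preserves $X,Y,Z,V,R$. Recall that $t_k$ exchanges $A_{k,j}x_{k,j}$ with $B_{k,j}/x_{k,j}$. We have
\[
X=A_{2,1}d_1+B_{2,2}/d_2,\qquad Y=B_{2,1}/d_1+A_{2,2}d_2,
\]
so $t_2$ exchanges $X$ and $Y$. It preserves $Z,V,R$. Likewise, $t_3$ exchanges
\[
Z=A_{3,1}\nu_1+B_{3,3}/\nu_3\qquad\text{and}\qquad X+V=B_{3,1}/\nu_1+A_{3,3}\nu_3 .
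\]
Therefore $Z\circ q_3=(X+V)\circ t_2t_1=F_1$. Since $q_3$ is an involution preserving $f$, it exchanges $F_1$ with $F_3$ and preserves $F_2$. The remaining assertions now follow from the definitions of $s_i$ and $\tau$.
\end{proof}

\subsection{The relations}
Let $o=o(\lambda,\mu)$ be the minimum point of $f$ on $\cP_{\lambda,\mu}$. Every element of $G_4$ that preserves $\mu$ fixes $o$. The differentials $dF_1$ and $dF_3$ are linearly independent at $o$, because $dF_3=Z\,d\zeta$ and $\partial F_1/\partial\xi=-Y$.

\begin{lemma}\label{lem:rigid}
If $g\in G_4$ preserves $\mu,F_1,F_2,F_3$ and $\chi(g)=1$, then $g=1$.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, there are analytic coordinates $(F_1,F_3,z)$ near $o$ in which $f=f_0(F_1,F_3)+z^2$. So $g$ acts near $o$ by $z\mapsto\pm z$. The sign is $+$ because $g$ preserves orientation. By analytic continuation, $g$ is the identity on $\cP_{\lambda,\mu}$.
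\end{proof}

Relation \eqref{R1} holds in $G_4$ by Lemma \ref{lem:basic}. Applying Lemma \ref{lem:rigid} to $(s_1s_3)^2$ and to $(s_1s_2)^3$ gives \eqref{R2} and \eqref{R3}. Hence $\sigma$ and the $\tau_l$ are defined in $G_4$, and they preserve $\mu$.

By \eqref{eq:f}, the restriction of $f$ to a plane $Z=h$ in $\cP_{\lambda,\mu}$ is proper and has positive definite Hessian. Its level sets above the minimum are therefore circles. We call them \emph{$F_3$-circles}.

\begin{lemma}\label{lem:circle}
Every $F_3$-circle has a smooth parametrization by $\RR/\ZZ$ in which all the $\tau_l$ act by reflections $y\mapsto c_l-y$. Consequently, \eqref{R4} holds in $G_4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:F}, the map $\tau_l$ preserves $Z$ and $f$. Since $\chi(\tau_l)=-1$, it negates the area form $d\delta\wedge d\xi$ on the plane $Z=h$. It thus negates the nowhere vanishing form $(d\delta\wedge d\xi)/df$ on the circle. Integrating this form and rescaling gives the parametrization. A product of three reflections of $\RR/\ZZ$ is a reflection, so $(\tau_i\tau_j\tau_k)^2$ is the identity on a dense set. Now apply Lemma \ref{lem:group}(4).
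\end{proof}

\subsection{Linearization at the minimum}
The Hessian $Q$ of $f$ makes the tangent space at $o$ an oriented Euclidean space. The group $D*\langle\sigma\rangle$ acts on it by isometries.

Let $N_1$ and $N_3$ be the gradients of $F_1$ and $F_3$ at $o$, and let $\theta\in(0,\pi)$ be the angle between them. The plane $\Pi=\ker dF_3$ is oriented by $N_3$, and it contains the line $\ell=\ker dF_1\cap\ker dF_3$.

The map $d\sigma$ preserves orientation and exchanges $N_1$ with $N_3$. So it is the half-turn about $N_1+N_3$.

The map $d\tau_4$ reverses orientation and fixes $d\delta$ and $d\zeta$. So it is the orthogonal reflection that negates the line $m_4=\RR\,\partial_\xi\subset\Pi$. Each $w\in\fS_4$ maps $\cP_{\lambda,w^{-1}\mu}$ to $\cP_{\lambda,\mu}$, preserving $f$, the $F_j$ and the orientation. Hence $d\tau_l$ is also a reflection, negating a line $m_l\subset\Pi$. If $\psi_l\in\RR/\pi\ZZ$ denotes the oriented angle from $\ell$ to $m_l$, then
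\begin{equation}\label{eq:psi}
\psi_l(\lambda,\mu)=\psi_4(\lambda,w^{-1}\mu)\qquad\text{whenever }w(4)=l .
\end{equation}
The five angles $\psi_1,\dots,\psi_4,\theta$ determine the representation up to conjugacy.

\begin{proposition}\label{prop:angles}
The image of the map $(\lambda,\mu)\mapsto(\psi_1,\dots,\psi_4,\theta)$ has nonempty interior.
\end{proposition}

\begin{proof}
Take $\mu_i=e^{\varepsilon_i}$ and $\lambda=(1/c,1,1,c\mu_1\mu_2\mu_3\mu_4)$. We show that the Jacobian with respect to $(\varepsilon_1,\dots,\varepsilon_4,c)$ is invertible at $\varepsilon=0$.

Put $\alpha=\partial_\delta\log a$ and $\beta=\partial_\delta\log b$. By \eqref{eq:f}, the point $o$ is determined by
\begin{equation}\label{eq:crit}
X=Y,\qquad Z=Y+V,\qquad u-u^{-1}+\alpha Y+\beta V=0 .
\end{equation}
At $o$ we have $Q(\partial_\xi,\partial_\xi)=2X$ and $Q(\partial_\delta,\partial_\xi)=-\alpha X$. Since $df=0$ there, $\ell$ is the kernel of $dF_2$ on $\Pi$. It is spanned by
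\[
v=\partial_\delta-\frac{u-u^{-1}}X\,\partial_\xi,
\]
and
\begin{equation}\label{eq:Qv}
Q(v,\partial_\xi)=-\alpha X-2(u-u^{-1}).
\end{equation}

\emph{The case $\varepsilon=0$.} Here $a=c(u+1)^4/u^2$ and $b=c(u+1)^2/u$, so $f$ is invariant under $u\mapsto1/u$. Hence $u=1$ and $\alpha=\beta=0$ at $o$. From $X^2Z=16c$ and $VZ=4c$ we get
\[
V=X^2/4,\qquad Z=X+X^2/4,\qquad c=X^2Z/16 .
\]
In particular, $dX/dc\ne0$. By \eqref{eq:Qv} and \eqref{eq:psi}, $\psi_l=\pi/2$ for all $l$ and all $c$.

The vector $\partial_\delta$ is orthogonal to $\partial_\xi$ and $\partial_\zeta$. On the span of the latter two,
\[
Q=2X\bigl(d\xi+\tfrac12d\zeta\bigr)^2+\bigl(\tfrac12X+Z+V\bigr)d\zeta^2 .
\]
Moreover,
\[
dF_3=Z\,d\zeta,\qquad dF_1=-X\bigl(d\xi+\tfrac12d\zeta\bigr)-\bigl(\tfrac12X+V\bigr)d\zeta .
\]
These two covectors have the same length, since $d\sigma$ exchanges them. Thus
\[
\cos\theta=-\frac{X/2+V}Z=-\frac{2+X}{4+X},
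\]
and $\partial\theta/\partial c\ne0$.

\emph{First order in $\varepsilon$.} Put $\eta=(\varepsilon_4-\varepsilon_1-\varepsilon_2-\varepsilon_3)/4$. We have
\[
\alpha=\sum_{i=1}^3\frac u{u+\mu_i}+\frac{u\mu_4}{1+u\mu_4}-2,\qquad\beta=\frac u{u+\mu_1\mu_2\mu_3}+\frac{u\mu_4}{1+u\mu_4}-1 .
\]
To first order, $\alpha=\delta+\eta$ and $\beta=\delta/2+\eta$. The last equation of \eqref{eq:crit} becomes
\[
2\delta+X(\delta+\eta)+\tfrac14X^2\bigl(\tfrac12\delta+\eta\bigr)=0,
\]
so $\delta=-2X\eta/(X+4)$. Substituting in \eqref{eq:Qv} gives
\[
Q(v,\partial_\xi)=-X(\delta+\eta)-4\delta=X\eta .
\]
Together with \eqref{eq:psi}, this shows that
\[
\psi_l=\frac\pi2+C\Bigl(2\varepsilon_l-\sum_{i=1}^4\varepsilon_i\Bigr)+O(|\varepsilon|^2),
\]
with $C\ne0$ independent of $l$.

The linear map $\varepsilon\mapsto(2\varepsilon_l-\sum_i\varepsilon_i)_l$ has eigenvalues $\pm2$. So at $\varepsilon=0$ the block $\partial\psi/\partial\varepsilon$ is invertible, $\partial\psi/\partial c=0$ and $\partial\theta/\partial c\ne0$. The Jacobian is therefore invertible.
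\end{proof}

\begin{example}
For $\varepsilon=0$ and $c=8$, the rows of $o$ are $(1)$, $(1,1)$, $(\frac12,1,2)$ and $(\frac18,1,1,8)$. Here $X=Y=V=4$, $Z=8$ and $\cos\theta=-3/4$.
\end{example}

\subsection{Completeness}

\begin{theorem}\label{thm:pres}
Relations \eqref{R1}--\eqref{R4} form a presentation of $G_4$, and $G_4\cong\Gamma$.
\end{theorem}

\begin{proof}
We have seen that the relations hold. By Proposition \ref{prop:onto}, it remains to show that $\Gamma\to G_4$ is injective. The group $\fS_4$ acts faithfully on weights, so the kernel lies in $D*\langle\sigma\rangle$. We show that every $g\ne1$ in this free product has nontrivial differential at some $o(\lambda,\mu)$.

Compose the tangent representation with the homomorphism $O(3)\to SO(3)$, $h\mapsto\det(h)h$, and let $SO(3)$ act on the Riemann sphere. Choose a stereographic coordinate $z$ in which the direction of $N_3$ is $0$, the line $\ell$ meets the sphere at $\pm1$, and $N_1$ lies on the positive imaginary axis. The generators then act by
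\[
\tau_l\colon z\mapsto\frac{a_l}z,\quad a_l=e^{2i\psi_l},\qquad\qquad\sigma\colon z\mapsto\frac{\kappa z-1}{z-\kappa},\quad\kappa=-i\cot\frac\theta2 .
\]
The element $y\mapsto\mathbf k\pm y$ of \eqref{eq:D} acts by $z\mapsto a^{\mathbf k}z^{\pm1}$, where $a^{\mathbf k}=\prod a_l^{k_l}$.

Write $g=h_0\sigma h_1\sigma\cdots\sigma h_m$, where $h_j\in D$ and $h_1,\dots,h_{m-1}\ne1$. Multiplying the corresponding $2\times2$ matrices gives a matrix $M_g$ over $\mathbb C[a_1^{\pm1},\dots,a_4^{\pm1},\kappa]$. We claim that $M_g$ is not a scalar matrix.

This is clear if $m=0$. If $m\ge1$, specialize the $a_l$ to multiplicatively independent numbers and put $\kappa=1$. The matrix of $\sigma$ becomes
\[
\begin{pmatrix}1&-1\\1&-1\end{pmatrix},
\]
whose kernel and image are both the point $z=1$. A nontrivial element of $D$ has $\mathbf k\ne0$, so it does not fix this point. Hence the specialization of $M_g$ has rank one, which proves the claim.

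By Proposition \ref{prop:angles}, the values of $(a_1,\dots,a_4,\kappa)$ that come from patterns contain a nonempty open subset of $(S^1)^4\times i\RR$. Such a set is Zariski dense. So $M_g$ is not scalar at one of these values, and $g$ acts nontrivially.
\end{proof}

\begin{corollary}
For $n\ge4$, the group $G_n$ contains a nonabelian free group.
\end{corollary}

\begin{proof}
The subgroup of $G_n$ generated by $t_1,t_2,t_3$ is $G_4$, which contains $\ZZ^3*\ZZ/2$.
\end{proof}

\section{Invariants of the action on patterns}\label{sec:inv}

We use Lebesgue measure in the coordinates $\log x_{k,j}$, which $G_n$ preserves. It disintegrates into smooth positive measures on the spheres
\[
\Sigma=\Sigma(\lambda,\mu,r)=\{x\in\cP_{\lambda,\mu}:f(x)=r\}.
\]
We apply Fubini's theorem to such disintegrations without further comment.

\begin{theorem}\label{thm:erg}
Let $n\ge4$, and let $\varphi$ be a measurable function on $\cP_n$ such that $\varphi\circ t_k=\varphi$ almost everywhere for all $k$. Then $\varphi$ agrees almost everywhere with a function of $\lambda$, $\mu$ and $f$ that is symmetric in $\mu$.
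\end{theorem}

\begin{proof}
We may assume that $\varphi$ is real and bounded. It suffices to show that $\varphi$ is almost everywhere constant on almost every $\Sigma$. The symmetry in $\mu$ then follows from Lemma \ref{lem:basic}. We argue by induction on $n$.

\smallskip
\emph{The case $n=4$.} By Lemma \ref{lem:circle}, the element $\tau_1\tau_4$ rotates each $F_3$-circle. It has infinite order by Theorem \ref{thm:pres}. Its periodic points thus lie in a countable union of proper analytic subsets of $\cP_4$, which has measure zero. So almost every $F_3$-circle is rotated through an irrational angle, and $\varphi$ is a function of $(\lambda,\mu,f,F_3)$. Applying $q_3$ shows that $\varphi$ is also a function of $(\lambda,\mu,f,F_1)$.

Hence, on almost every $\Sigma$,
\[
\varphi=\Phi_3(F_3)=\Phi_1(F_1)\quad\text{almost everywhere}.
\]
Let $h$ be an interior point of the interval $F_3(\Sigma)$. As $\Sigma$ is strictly convex in the coordinates $(\delta,\xi,\zeta)$, the set $\Sigma\cap\{F_3=h\}$ is a circle along which $F_3|_\Sigma$ is a submersion. The level sets of $F_2=X+R$ in the plane $Z=h$ are graphs over the $\delta$-axis, so they contain no circle. Thus $F_2$, and with it $F_1$, is not constant on our circle.

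It follows that $(F_1,F_3)$ are local coordinates on $\Sigma$ at some point of the circle. The identity $\Phi_3(F_3)=\Phi_1(F_1)$ then forces $\Phi_3$ to be almost everywhere constant near $h$. Since this holds for every interior $h$, the function $\varphi$ is almost everywhere constant on $\Sigma$.

\smallskip
\emph{The case $n\ge5$.} Write $d_j=x_{n-2,j}$ and $\nu_j=x_{n-1,j}$, and put $y=\log d$ and $z=\log\nu$. For fixed $\mu$, the vectors $y$ and $z$ range over affine hyperplanes, of dimensions $n-3$ and $n-2$.

Apply the induction hypothesis to the first $n-1$ rows. Their superpotential differs from $f$ by a function of $\lambda$ and $\nu$. Hence $\varphi$ is a function of $(\lambda,\mu,f,z)$. The involution $t_{n-1}$ replaces $z$ by $\Theta(y)-z$, where
\[
\Theta_j(y)=\log(B_{n-1,j}/A_{n-1,j}).
\]
So on almost every $\Sigma$ we have
\begin{equation}\label{eq:two}
\varphi=\Phi(z)=\Phi'(\Theta(y)-z)\quad\text{almost everywhere},
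\end{equation}
for bounded measurable functions $\Phi$ and $\Phi'$.

Let $\mathcal O$ be the projection of $\{f<r\}\subset\cP_{\lambda,\mu}$ to the coordinates $(y,z)$. It is open and convex. The projection forgets $\binom{n-3}2\ge1$ coordinates. Therefore every point of $\mathcal O$ is the image of a point of $\Sigma$ at which the projection from $\Sigma$ is a submersion. It follows that the second equality in \eqref{eq:two} holds for almost all $(y,z)\in\mathcal O$.

Fix a product of open balls $U\times U'\subset\mathcal O$. For a tangent vector $e$ to the $y$-hyperplane, the vector field $\partial_e+(d\Theta_y(e))\cdot\partial_z$ annihilates every function of $\Theta(y)-z$. By \eqref{eq:two},
\begin{equation}\label{eq:der}
(d\Theta_y(e))\cdot\partial_z\Phi=0\quad\text{as distributions on }U',\text{ for all }y\in U\text{ and all }e .
\end{equation}

We claim that the vectors $d\Theta_y(e)$ in \eqref{eq:der} span the hyperplane $\sum z_j=0$. Suppose that $(c_1,\dots,c_{n-1})$ is orthogonal to all of them. Then the form
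\[
\sum_{j=1}^{n-1}c_j\,d\Theta_j=\sum_{j=1}^{n-2}\Bigl((c_j-c_{j+1})\,d\log(\lambda_{j+1}+d_j)+c_{j+1}\,d\log d_j\Bigr)
\]
vanishes on $U$. It thus vanishes on the complex torus on which $\prod d_j$ has the given value. Since $n-2\ge3$, the divisors $d_j=-\lambda_{j+1}$ on this torus are distinct. Taking residues along them gives $c_j=c_{j+1}$ for all $j$, which proves the claim.

Hence $\Phi$ is almost everywhere constant on $U'$. The projection of $\mathcal O$ to the $z$-coordinates is connected, so $\Phi$ is almost everywhere constant on it.
\end{proof}

\begin{corollary}
Let $n\ge4$. For almost every pattern $x$, the closure of $G_nx$ consists of all patterns with the same shape as $x$, the same weight up to order, and the same value of $f$.
\end{corollary}

\begin{proof}
Let $O$ run through a countable basis of open sets, and apply Theorem \ref{thm:erg} to the indicator function of $G_nO$. For almost every $\Sigma$, almost every orbit through $\Sigma$ meets each $O$ that meets $\Sigma$. The group $G_n$ permutes the weights through all of $\fS_n$, and the result follows.
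\end{proof}

\section{Linearity and virtualization}\label{sec:lin}

\subsection{A Calabi--Yau level set}
Assume that $n\ge3$. Let $T$ be the torus over $\mathbb C(\lambda)$ with coordinates $x_{k,j}$, $k<n$, and let $\FF$ be its function field. Put $K=\mathbb C(\lambda,f)\subset\FF$. The group $G_n$ acts faithfully on $\FF$ and fixes $K$ pointwise.

Let $M_0$ be the generic fibre of $f\colon T\to\mathbb A^1$. It is a smooth affine variety over $K$ with function field $\FF$. Its coordinate ring is a localization of a Laurent polynomial ring, so it is factorial. The top form $\omega=\Omega/df$ vanishes nowhere on $M_0$, and $G_n$ preserves it up to sign.

Let $\cV$ be the set of divisorial valuations of $\FF/K$ along which $\omega$ has order zero. The group $G_n$ permutes $\cV$.

\begin{lemma}\label{lem:CY}
The form $\omega$ has order at least $0$ along every divisorial valuation of $\FF/K$. Moreover, $\FF/K$ has a normal projective model $M_1$ all of whose prime divisors belong to $\cV$.
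\end{lemma}

\begin{proof}
Let $\Delta$ be the Newton polytope of $f$ on $T$. Its polar polytope is defined by inequalities of the forms $y_p-y_q\ge-1$ and $\pm y_p\ge-1$. This polytope is bounded, as in Lemma \ref{lem:convex}. Its vertices are integral, because the system is totally unimodular. So $\Delta$ is reflexive (compare \cite{BCKS}), and in particular $0$ is an interior point of $\Delta$.

Let $v$ be a divisorial valuation of $\FF/K$. Then $v$ is also divisorial over $\mathbb C(\lambda)$, and $\omega$ and $\Omega$ have the same order along $v$. The form $\Omega$ has order at least $-1$ along every divisorial valuation, with equality only for the toric ones \cite[Chapter 2]{Kol}. A toric valuation takes a negative value on $f$, because $0$ is interior to $\Delta$. Since $v(f)=0$, the first assertion follows.

Let $P$ be the projective toric variety of $\Delta$ over $K$. It is Gorenstein, and the lattice points of $\Delta$ give a basis of anticanonical sections \cite{Bat}. Let $r$ denote $f$ viewed as a scalar in $K$. The section $(f-r)\Omega^{-1}$ does not vanish along any boundary divisor, since each vertex of $\Delta$ occurs in $f$. Its zero scheme is thus the closure $\overline M_0$ of $M_0$. By adjunction, $\omega$ generates the dualizing sheaf of $\overline M_0$.

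On the normalization $M_1$ of $\overline M_0$, the divisor of $\omega$ is therefore the negative of the conductor. It is effective by the first assertion, so it is zero.
\end{proof}

\begin{theorem}\label{thm:lin}
For every $n$, the group $G_n$ is isomorphic to a subgroup of $GL_N(\ZZ)$ for some $N$.
\end{theorem}

\begin{proof}
We may assume that $n\ge3$. Let $M$ be a smooth projective model of $\FF/K$ that contains $M_0$. By Lemma \ref{lem:CY}, $\omega$ is regular on $M$. It then vanishes along every divisor that is exceptional over $M$. So $\cV$ consists of those prime divisors of $M$ along which $\omega$ does not vanish.

Let $\mathrm{Cl}$ be the quotient of the free abelian group on $\cV$ by the divisors of the elements of $\FF^\times$. Since $M_0$ is factorial, $\mathrm{Cl}$ is generated by the finitely many members of $\cV$ that lie outside $M_0$. The action of $G_n$ on $\mathrm{Cl}$ modulo torsion gives a homomorphism
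\[
\rho\colon G_n\to GL_{N_0}(\ZZ).
\]

We first show that $\ker\rho$ is finite. Take a very ample divisor on $M$, multiply it by the order of the torsion subgroup of $\mathrm{Cl}$, and discard the components outside $\cV$. Call the result $\sum_{v\in\cV}e_vv$. Its class in $\mathrm{Cl}$ is fixed by $\ker\rho$. Hence $\ker\rho$ acts by projective transformations on
\[
L=\{\phi\in\FF:v(\phi)\ge-e_v\text{ for all }v\in\cV\}.
\]
The space $L$ is finite-dimensional over $K$, since it is contained in the space of sections of a Weil divisor on $M_1$. It contains the sections of a very ample divisor on $M$, so it maps $M$ birationally onto a projective variety $M'$.

Thus $\ker\rho$ embeds in the linear algebraic group of projective automorphisms of $M'$. If that group had positive dimension, then over $\overline K$ a copy of $\mathbb G_a$ or $\mathbb G_m$ would act nontrivially on $M'$. Some component of $M_{\overline K}$ would then be uniruled. This is impossible, because $\omega$ is a nonzero regular top form on each component. So $\ker\rho$ is finite.

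Now let $1\ne g\in\ker\rho$, and choose a positive $\lambda$ such that $g$ acts nontrivially on $\cP_\lambda$. The whole group $G_n$ fixes the minimum point of $f$ on $\cP_\lambda$. An analytic map of finite order is linearizable at a fixed point, so $g$ acts nontrivially on the tangent space there. The sum of finitely many such tangent representations of $G_n$ is therefore injective on $\ker\rho$.

Finitely generated linear groups are residually finite, by Malcev's theorem. Hence some subgroup of finite index in $G_n$ meets $\ker\rho$ trivially. The restriction of $\rho$ to this subgroup is faithful, and inducing it to $G_n$ gives a faithful representation over $\ZZ$.
\end{proof}

\begin{corollary}
The group $G_n$ has a torsion-free subgroup of finite index. In particular, the orders of its elements of finite order are bounded in terms of $n$. Every subgroup of $G_n$ is virtually solvable or contains a nonabelian free group.
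\end{corollary}

\begin{proof}
These properties hold for all subgroups of $GL_N(\ZZ)$, by Minkowski's lemma and the Tits alternative.
\end{proof}

\subsection{The virtual symplectic group}
The virtual symplectic Berenstein--Kirillov group $\widetilde{\BK}_{2n}\subset\BK_{2n}$ of \cite{ATT} is generated by the elements
\[
q_iq_{2n-1}q_iq_{2n-1}\quad(1\le i<n),\qquad q_{2n-i}\,q_{2n-2i+1}\,q_{2n-i}\quad(1\le i\le n).
\]
Its action on the virtual images of Kashiwara--Nakashima tableaux realizes $\BK^{C_n}$. The same words generate a subgroup $\widetilde G_{2n}$ of $G_{2n}$, and tropicalization maps this subgroup onto $\widetilde{\BK}_{2n}$. Theorem \ref{thm:lin} applies to it at once.

\begin{corollary}
The birational virtual symplectic Berenstein--Kirillov group $\widetilde G_{2n}$ is linear over $\ZZ$.
\end{corollary}

\section{Open questions and final remarks}\label{sec:open}

By Theorem \ref{thm:pres}, $\BK_4$ is a quotient of $\Gamma$. Any relation in $\BK_4$ that does not follow from \eqref{R1}--\eqref{R4} must fail for the birational involutions. We do not know whether such a relation exists. Our proof of completeness differentiates the action at a fixed point, and this step does not survive tropicalization.

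It also remains to find a presentation of $G_n$ for $n\ge5$. The tangent representations exist for all $n$. However, their dimension $\binom{n-1}2$ grows faster than the number of parameters in $\lambda$ and $\mu$, so a general position argument is unlikely to suffice. The representation $\rho$ of Section \ref{sec:lin} has finite kernel and may be a better tool. The first open symplectic case is $\widetilde G_6$.

\end{document}
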